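# A short proof of the noncommutative Borsuk–Ulam theorem for finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passer proved that a unital C\*-algebra $A$ with a free action of $\mathbb Z/k\mathbb Z$, $k\ge2$, admits no equivariant unital \*-homomorphism to the join $A\circledast C(\mathbb Z/k\mathbb Z)$. The known proofs reduce this to another theorem of Borsuk–Ulam type. We give a direct proof from first principles. An equivariant null-homotopic self-map lets one remove the top degree of an equivariant cochain map. When only degree zero remains, the order of the group divides $1$.

## 1. The theorem and its earlier proofs

Throughout, $G$ is a finite group with identity $e$ and $|G|\ge2$. Algebras are nonzero and unital, and \*-homomorphisms are unital.

An action $\alpha$ of $G$ on a C\*-algebra $A$ is *free* if the functions $g\mapsto a\,\alpha_g(b)$, for $a,b\in A$, span a dense subspace of $C(G,A)$. This is Ellwood's condition, the definition used in [Pa].

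The *join* $A\circledast C(G)$ consists of the continuous functions $F:[0,1]\times G\to A$ such that $F(0,g)\in\mathbb C1$ for all $g$ and $F(1,g)$ is independent of $g$. It carries the diagonal action $(hF)(t,g)=\alpha_h(F(t,gh))$.

The *suspension* $\Sigma A$ consists of the continuous functions $F:[-1,1]\to A$ with $F(\pm1)\in\mathbb C1$. If $G=\{e,h\}$, it carries the action $(hF)(t)=\alpha_h(F(-t))$.

**Theorem A.** *Let $G$ act freely on a C\*-algebra $A$.*

1. *There is no pointwise norm-continuous path of \*-homomorphisms $\phi_t:A\to A$, $0\le t\le1$, with $\phi_0(A)=\mathbb C1$ and $\phi_1$ equivariant.*
2. *There is no equivariant \*-homomorphism $A\to A\circledast C(G)$. If $|G|=2$, there is no equivariant \*-homomorphism $A\to\Sigma A$.*

For cyclic $G$ this is Passer's main result [Pa, Theorem 2.3 and Corollary 2.4]. It settled a conjecture of L. Dąbrowski [Dą] and a case of a conjecture of Baum, Dąbrowski and Hajac [BDH]. All the difficulty lies in the commutative case, which is due to Volovikov [V, Corollary 3.1].

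**Theorem B.** *Let $G$ act freely on a nonempty compact Hausdorff space $X$. Then no continuous equivariant map $f:X\to X$ is homotopic to a constant.*

### Earlier proofs

I know of two routes to these theorems.

**Index theory.** Passer's first proof abelianizes $A$ and quotes Theorem B. Volovikov's proof of Theorem B uses an index for free $\mathbb Z/p\mathbb Z$-spaces that is monotone, is finite on compact spaces, and increases by one under joining with the group. For involutions such an index goes back to Yang and to Conner and Floyd. Musin and Volovikov [MV, §3] give a short account of that case, based on the Smith exact sequence in Čech cohomology.

**Iteration.** Passer's Alternative Proof A is the most elementary earlier proof I know that covers all $k$. It iterates the given homomorphism to obtain equivariant maps $A\to C(G^{*n})$ for all $n$. It then uses the strong grading of $A$ to map $G^{*n}$ to a fixed sphere. Finally it quotes the connectivity of $G^{*n}$ and Dold's generalization [Do] of the Borsuk–Ulam theorem. Alternative Proof B follows the iteration with a fixed-point theorem for a Stone–Čech compactification. The later approach of [GHTW] also reduces to a Borsuk–Ulam theorem for iterated joins.

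Dold's theorem needs a proof of its own. The elementary treatments use Lefschetz numbers of chain maps (Ziegler [Z], and recently Pramanik [Pr]) or the periodic resolution of a cyclic group [HSSZ]. They work with simplicial maps, so continuous maps require a further approximation step.

The extension of Theorem A to quantum groups with a torsion character [DHN] quotes Passer's result. Some condition on the group is necessary: Chirvasitu and A. Dąbrowski [CD] recently showed that Theorem B fails for the $p$-adic integers.

### What is new

The contribution is the proof. The statements are known, since the case of a finite group follows from the cyclic case.

One minimal-counterexample argument (§2.3) replaces both the iteration and the Borsuk–Ulam theorem to which it leads. It uses no index, exact sequence, resolution, mapping degree, trace formula, connectivity estimate or subdivision. It treats all finite groups at once. Its only input from algebraic topology is the prism identity, which is verified below.

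The ingredients are classical. The cochains of §2.1 are those of Alexander and Spanier, and the lemma there is a case of their homotopy invariance [S, Chapter 6]. The labels of §2.2 are those of Tucker's lemma and its generalizations (see [Z]). Removing one degree at a time with a map that vanishes on cohomology is the idea of Kelly's "ghost lemma" [K]. The passage to characters in §3 is Passer's abelianization. I have not found the resulting proof in the literature.

## 2. Proof of Theorem B

Suppose that $f:X\to X$ is continuous, equivariant and homotopic to a constant.

### 2.1. Cochains

Let $C^n$ be the group of all functions $X^{n+1}\to\mathbb Z$, where two functions are identified if they agree on a neighbourhood of the diagonal $\{(x,\dots,x)\}$. No continuity is required. Put $C^{-1}=0$. The usual formula

$$(\delta c)(x_0,\dots,x_{n+1})=\sum_{j=0}^{n+1}(-1)^j\,c(x_0,\dots,\widehat{x_j},\dots,x_{n+1})\tag{1}$$

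defines $\delta:C^n\to C^{n+1}$ with $\delta\delta=0$. Continuous self-maps of $X$ act on $C^n$ by pullback, commuting with $\delta$. In particular, $G$ acts by $gc=(g^{-1})^*c$, and $f^*$ commutes with this action.

**Lemma.** *Let $c\in C^n$ satisfy $\delta c=0$. If $n=0$, then $f^*c$ is constant. If $n\ge1$, then $f^*c\in\delta C^{n-1}$.*

*Proof.* Let $(f_t)$ be a homotopy from a constant map $f_0$ to $f_1=f$. Represent $c$ by a function, so that $\delta c$ vanishes on an open neighbourhood $W$ of the diagonal. Given $s,t\in[0,1]$, write $y_i=f_s(x_i)$ and $z_i=f_t(x_i)$. For a function $b$ on $X^{r+2}$ put

$$(Db)(x_0,\dots,x_r)=\sum_{j=0}^r(-1)^j\,b(y_0,\dots,y_j,z_j,\dots,z_r),$$

and put $D=0$ on functions of one variable. The prism identity is

$$f_t^*c-f_s^*c=\delta Dc+D\delta c.$$

To check it, expand the $j$th summand of $D\delta c$ by (1). The terms omitting $y_j$ or $z_j$ telescope, as $j$ varies, to the left side. The other terms cancel those of $\delta Dc$.

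Fix $s$. Since $X$ is compact, for $t$ near $s$ all tuples $(f_sx,\dots,f_sx,f_tx,\dots,f_tx)$ with $x\in X$ lie in $W$. Since $W$ is open, $D\delta c$ then vanishes near the diagonal. So the class of $f_t^*c$ in $C^n/\delta C^{n-1}$ is locally constant in $t$, and hence constant.

Thus $f^*c$ is congruent modulo $\delta C^{n-1}$ to $f_0^*c$, which is a constant $m$ with $\delta m=0$. This settles $n=0$. By (1), $\delta$ sends a constant of odd degree to the same constant in the next degree. So $m=0$ if $n$ is odd, and $m\in\delta C^{n-1}$ if $n\ge2$ is even. ∎

### 2.2. Labels

Since the action is free, each point of $X$ has a closed neighbourhood whose $|G|$ translates are pairwise disjoint. Cover $X$ by finitely many such sets $K_1,\dots,K_d$.

Give $x\in X$ the *label* $\lambda(x)=(g,i)$, where $i$ is least with $x\in GK_i$, and $g$ is the unique element with $x\in gK_i$. The map $\lambda:X\to G\times\{1,\dots,d\}$ is equivariant for the action $h(g,i)=(hg,i)$.

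Call a tuple of labels *admissible* if it contains no two entries $(g,i)$ and $(h,i)$ with $g\ne h$. The finitely many closed sets $gK_i\times hK_i$ with $g\neq h$ miss the diagonal. Therefore

$$(\lambda x_0,\dots,\lambda x_n)\ \text{ is admissible for all }(x_0,\dots,x_n)\text{ near the diagonal.}\tag{2}$$

Let $P^n$ be the group of integer-valued functions on admissible $(n+1)$-tuples of labels that are *alternating*, meaning that they change sign when two entries are swapped. Formula (1) preserves this property, so it defines an equivariant map $\delta:P^n\to P^{n+1}$. Again $\delta\delta=0$, and $\delta1=0$ for the constant $1\in P^0$.

An alternating function vanishes on tuples with a repeated entry. Every other admissible tuple has a unique rearrangement

$$((g_0,i_0),\dots,(g_n,i_n))\qquad\text{with } i_0<\dots<i_n,$$

and the values on these increasing tuples can be prescribed arbitrarily. The group $G$ permutes the increasing tuples freely. Hence

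$$P^n\text{ has a }\mathbb Z\text{-basis permuted freely by }G,\qquad P^n=0\ \text{ for } n\ge d.\tag{3}$$

### 2.3. The descent

Call a sequence $u$ of additive equivariant maps $u_j:P^j\to C^j$, $j\ge0$, *good* if

$$\delta u_j=u_{j+1}\delta\ \text{ for all }j,\qquad u_0(1)=1.$$

By (2), pullback along $\lambda$ is a good sequence. If $u$ is good, then so is $f^*u$. Every good sequence has $u_0\ne0$, so by (3) it has a largest index $n$ with $u_n\ne0$.

Choose a good $u$ for which this $n$ is as small as possible. Then $\delta u_n=u_{n+1}\delta=0$, so the Lemma applies to every value of $u_n$.

**Case $n\ge1$.** Take one element $p$ from each $G$-orbit of the basis of $P^n$. By the Lemma, choose $b_p\in C^{n-1}$ with $\delta b_p=f^*u_n(p)$. The orbits are free, so $w(gp)=gb_p$ defines an additive equivariant map $w:P^n\to C^{n-1}$. It satisfies $\delta w=f^*u_n$. Put

$$v_j=f^*u_j\quad(j<n-1),\qquad v_{n-1}=f^*u_{n-1}-w\delta,\qquad v_j=0\quad(j\ge n).$$

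Then

$$\delta v_{n-1}=(f^*u_n-\delta w)\,\delta=0=v_n\delta.$$

The identities in lower degrees are inherited from $f^*u$, because $w\delta\delta=0$. Also $v_0(1)=1$, even when $n=1$, because $\delta1=0$. So $v$ is good and vanishes in all degrees $\ge n$. This contradicts the choice of $u$.

**Case $n=0$.** Let $p\in P^0$ be the indicator function of the labels $(e,1),\dots,(e,d)$, so that $\sum_{g}gp=1$. By the Lemma, $f^*u_0(p)$ is a constant $m\in\mathbb Z$. Constants are fixed by $G$, so

$$1=f^*u_0(1)=\sum_{g\in G}g\,f^*u_0(p)=|G|\,m.$$

This is impossible, since $|G|\ge2$. Theorem B is proved. ∎

## 3. Proof of Theorem A

**(1)** Suppose that such a path $(\phi_t)$ exists. Let $X$ be the set of \*-homomorphisms $\chi:A\to\mathbb C$, with the topology of pointwise convergence. It is a closed subset of the product of discs $\prod_{a\in A}\{z:|z|\le\|a\|\}$, so it is compact Hausdorff. It is nonempty because $\phi_0$ is scalar-valued.

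The group acts on $X$ by the homeomorphisms $g\chi=\chi\circ\alpha_{g^{-1}}$, and this action is free. Indeed, suppose that $\chi\circ\alpha_h=\chi$. Then $\chi(F(h))=\chi(F(e))$ for every function $F(g)=a\,\alpha_g(b)$. By linearity and density the same holds for every $F\in C(G,A)$, which forces $h=e$.

Put $f_t(\chi)=\chi\circ\phi_t$. This is jointly continuous in $(t,\chi)$, because

$$|\chi'(\phi_t a)-\chi(\phi_s a)|\le\|\phi_ta-\phi_sa\|+|(\chi'-\chi)(\phi_sa)|.$$

The map $f_0$ is constant and $f_1$ is equivariant. This contradicts Theorem B.

**(2)** Given an equivariant $\psi:A\to A\circledast C(G)$, put $\phi_t(a)=\psi(a)(t,e)$. This is a pointwise norm-continuous path of \*-homomorphisms. The map $\phi_0$ is scalar-valued, and

$$\phi_1(\alpha_ha)=\alpha_h\big(\psi(a)(1,h)\big)=\alpha_h(\phi_1a).$$

This contradicts (1). Given an equivariant $\psi:A\to\Sigma A$, the path $\phi_t(a)=\psi(a)(1-t)$ contradicts (1) in the same way. ∎

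**Remark.** The classical Borsuk–Ulam theorem is a consequence of this argument. An odd map $S^{n+1}\to S^n$ would restrict on the equator to an odd self-map of $S^n$. That self-map extends over a hemisphere, so it is null-homotopic, contrary to Theorem B. Likewise, an equivariant map $G^{*(n+1)}\to G^{*n}$ would restrict to a null-homotopic equivariant self-map of $G^{*n}$. So §2 also proves Dold's theorem for iterated joins.
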